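\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mc}{\check{\mathcal{M}}_{cplx}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title[A short proof of SYZ mirror symmetry]{A short proof of SYZ mirror symmetry for del Pezzo surfaces and rational elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collins--Jacob--Lin that the complement of a smooth anti-canonical curve in a del Pezzo surface of degree $k$ is SYZ mirror to the complement of an $I_k$ fiber in a rational elliptic surface. The proof includes their existence, uniqueness and fibration theorems for Calabi--Yau metrics on the latter. The special Lagrangian fibrations on both sides come from the contraction mapping principle on a fixed torus. Uniqueness comes from Stokes' theorem, and holds under a weaker decay hypothesis. We also determine where the mirror map produces a K\"ahler class.
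\end{abstract}

\maketitle

\section{Introduction}

Our aim is a short proof of the main theorem of Collins--Jacob--Lin \cite{CJL2}, which verifies the following prediction \cite{SYZ} for a class of non-compact surfaces.

\begin{conj}[Strominger--Yau--Zaslow]\label{conj}
Near a large complex structure limit, a Calabi--Yau manifold $\check X$ and its mirror $X$ are both fibered by special Lagrangian tori. The K\"ahler class of $X$ is the imaginary part of a mirror map, which locally identifies the complex moduli of $\check X$ with the complexified K\"ahler moduli of $X$. The two bases can be identified so that their complex and symplectic affine structures trade places, and the fibers have reciprocal volumes.
\end{conj}

On a surface with a holomorphic volume form $\Omega$, a \emph{Calabi--Yau metric} will mean a K\"ahler form $\omega$ with $2\omega^2=\Omega\wedge\overline\Omega$. A real surface is \emph{special Lagrangian} if $\omega$ and $\Im\Omega$ vanish on it. Fibrations may have finitely many singular fibers. Over the regular values, the symplectic and complex affine structures of Hitchin \cite{Hit1} are the lattices of $1$-forms obtained by integrating $\omega$ and $\Im\Omega$, respectively, over the $1$-cycles of the fibers.

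Homological mirror symmetry for del Pezzo surfaces is due to Auroux--Katzarkov--Orlov \cite{AKO}. The relevant complete Ricci-flat metrics were found by Tian--Yau \cite{TY} for del Pezzo surfaces and by Hein \cite{Hein} for rational elliptic surfaces. Collins--Jacob--Lin constructed special Lagrangian fibrations for the former in \cite{CJL1}. In \cite{CJL2} they extended Hein's construction to every K\"ahler class, proved uniqueness, constructed the mirror fibrations, and deduced Conjecture~\ref{conj}. We reprove these results without using anything from \cite{CJL1,CJL2} or the sequel \cite{CJL3}.

Let $Y$ be a rational elliptic surface, $D$ a fiber of type $I_k$ with $k\geq1$, and $\pi:X=Y\setminus D\to\C$ the induced fibration. The end of $X$ is a half-line times a $3$-manifold $N$. The group $H_2(N,\Z)$ is generated by the fiber $F$ and a torus $C$, Hein's bad cycle. Let $\Omega$ be a holomorphic volume form on $X$ with a simple pole on $D$. Its scale is arbitrary, but we always take $\int_C\Omega$ to be real, and orient $C$ to make it positive. A metric is \emph{asymptotically semi-flat} if it differs by $o(r^{-2/3})$ from a semi-flat metric (Definition~\ref{def:sf}), where $r$ is the distance from a point.

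\begin{thm}\label{thm:CY}
\leavevmode
\begin{itemize}
\item[$(i)$] Every K\"ahler class in $H^2(X,\R)$ contains a complete, asymptotically semi-flat Calabi--Yau metric $\omega$. It is unique up to fiber preserving automorphisms of $(X,\Omega)$ isotopic to the identity.
\item[$(ii)$] Suppose that $[\omega]$ vanishes on a primitive class $L\in H_2(N,\Z)$; equivalently, the semi-flat metric is standard or quasi-regular. Then $(X,\omega,\Omega)$ has a special Lagrangian torus fibration over $\R^2$ with fiber class $\pm L$.
\end{itemize}
\end{thm}

The uniqueness theorem of \cite{CJL2} assumes the faster rate $O(r^{-4/3})$.

Next fix a del Pezzo surface $\check Y$ of degree $k$, a smooth $\check D\in|-K_{\check Y}|$ and a primitive class $\alpha\in H_1(\check D,\Z)$. Put $\check X=\check Y\setminus\check D$, and let $\tilde\alpha\in H_2(\check X,\Z)$ be the normal circle bundle over $\alpha$. Let $\Mc$ be the moduli space of deformations of $(\check Y,\check D)$, with $H_2(\check X,\Z)$ marked by parallel transport. We identify all the complements with one oriented manifold $M$ by diffeomorphisms inducing the markings. Each complement has a volume form $\check\Omega$ with a simple pole on $\check D$, an exact Tian--Yau metric $\check\omega$, and a period
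\[
P=[\check\Omega]\Big/\int_{\tilde\alpha}\check\Omega\ \in H^2(M,\C).
\]

The mirror complex structure is fixed. It is the pair $(Y_e,D_e)$, recalled in Section~\ref{sec:torelli}, whose volume form $\Omega_e$ has $\int_C\Omega_e=1$ and integral periods. For primitive $L\in H_2(N,\Z)$ let $V_L\subset H^2(X_e,\R)$ be the annihilator of $L$. The complexified K\"ahler moduli space $\mathcal M_{\text{K\"ah}}$ is the union over $L$ of the sets of classes $\mathbf B+i[\omega]\in V_L\otimes\C$ with $[\omega]$ K\"ahler, where $\mathbf B$ is taken modulo integral classes.

Call an orientation preserving diffeomorphism $\psi:X_e\to M$ \emph{admissible} if $L=\psi_*^{-1}\tilde\alpha$ satisfies $m:=\int_L\Omega_e>0$. It defines the \emph{mirror map}
\[
q_\psi=\psi^*P-\tfrac1m[\Omega_e]:\ \Mc\longrightarrow V_L\otimes\C .
\]

\begin{thm}\label{thm:SYZ}
\leavevmode
\begin{itemize}
\item[$(i)$] For admissible $\psi$, the map $q_\psi$ is a local biholomorphism between manifolds of dimension $10-k$. The set $U_\psi$ on which it takes values in $\mathcal M_{\text{K\"ah}}$ is open.
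\item[$(ii)$] Let $\check q\in U_\psi$ and $\lambda>0$. Normalize $(\check\omega,\check\Omega)$ so that $\int_{\tilde\alpha}\check\Omega=\lambda$. Give $X_e$ the volume form $\Omega=\Omega_e/(m\lambda)$ and the metric $\omega$ of Theorem~\ref{thm:CY} in the class $\lambda\Im q_\psi(\check q)$. Then $\check X$ and $X_e$ have special Lagrangian torus fibrations with fiber classes $\tilde\alpha$ and $L$, and fiber volumes $\lambda$ and $1/\lambda$. A diffeomorphism of the bases exchanges the complex and symplectic affine structures.
\item[$(iii)$] Every point of $\Mc$ lies in some $U_\psi$. Moreover, if $U_\psi\neq\emptyset$, then away from a locally finite union of real hypersurfaces the single map $q_\psi$ takes values in $\mathcal M_{\text{K\"ah}}$ up to reflections in the $(-2)$-curves of $X_e$, and $(ii)$ holds for the reflected class.
\end{itemize}
\end{thm}

\begin{rk}
For $\lambda=1$ we have $[\omega]=\Im q_\psi$, as in Conjecture~\ref{conj}. The normalization of $\check X$ in \cite{CJL2} is the one in which $1/\lambda$ is the imaginary part of the modulus of $\check D$. There $\mathbf B$ is not required to vanish on $L$; for that larger target, $q_\psi$ is a local diffeomorphism onto its image.

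The theorem in \cite{CJL2} is stated for one $\psi$, and takes for granted that the mirror class is K\"ahler. This can fail, as Remark~\ref{rk:walls} shows. Parts $(i)$ and $(ii)$ give that theorem at every point where the mirror metric exists, and part $(iii)$ supplies a mirror at all remaining points.
\end{rk}

The proof is shorter than earlier ones in three places.

First, the tori in \cite{CJL1,CJL2,CJL3} are produced by Moser's trick and a quantitative convergence theorem for Lagrangian mean curvature flow on a collapsing end. Hein--Sun--Viaclovsky--Zhang \cite{HSVZ2} instead use the theory of harmonic functions on that end developed in \cite{HSVZ1}. We observe that, in suitable coordinates, the tori solve a first order equation on the fixed torus $\R^2/\Z^2$, whose linearization has a \emph{uniformly} bounded inverse. The collapse therefore plays no role.

Second, uniqueness is proved in \cite{CJL2} by extending a current across $D$, computing its class, bounding its potential and applying a Liouville theorem. We need no potential: the difference of two solutions is exact and anti-self-dual, and we integrate its square.

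Third, one Gibbons--Hawking model describes every end that occurs, so the hyperK\"ahler rotation computed in \cite[Appendix A]{CJL2} becomes a change of variables.

Several ideas are borrowed. Mirror symmetry by hyperK\"ahler rotation, and the formula for $q_\psi$, come from the K3 case \cite{GW1,G}, and the use of a Torelli theorem in part $(ii)$ follows \cite{CJL2}. The relation between the Calabi and semi-flat models was noted in \cite{HSVZ1}. Perturbing special Lagrangian tori by the implicit function theorem goes back to \cite{McL,Zh}. Compactifying a fibered end and then applying the classification of surfaces is done in \cite{CC,CJL3}. The integration by parts is in the spirit of \cite{Hit2}. Apart from classical surface theory, the results we quote are Theorems~\ref{thm:TY}, \ref{thm:TYH} and \ref{thm:GHK}, all of which are also inputs to \cite{CJL2}.

Section~\ref{sec:sf} describes the models and constructs the metrics. Section~\ref{sec:slag} constructs the fibrations, Section~\ref{sec:moduli} proves uniqueness, and Section~\ref{sec:MS} proves Theorem~\ref{thm:SYZ}.

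\section{Rational elliptic surfaces and semi-flat metrics}\label{sec:sf}

We write $(M,\Omega)$ for the complex surface determined by a holomorphic volume form $\Omega$. A real surface in it is a complex curve exactly when $\Omega$ vanishes on it. A \emph{hyperK\"ahler triple} $(\omega_1,\omega_2,\omega_3)$ consists of a holomorphic volume form $\omega_1+i\omega_2$ and a Calabi--Yau metric $\omega_3$ for it. This condition is invariant under $SO(3)$.

\subsection{The model end}

Let $\Gamma\subset\R^2$ be a lattice, with coordinates $(v_2,v_3)$ on $\R^2$. Let $N\to\R^2/\Gamma$ be a principal $\R/\Z$-bundle with a connection $\theta$ such that $d\theta=c\,dv_2\wedge dv_3$, where $c=k/{\rm Area}(\R^2/\Gamma)$. On $\{v_1>0\}\times N$ the Gibbons--Hawking ansatz gives the triple and metric
\begin{equation}\label{eq:GH}
\begin{aligned}
\omega_j&=dv_j\wedge\theta+cv_1\,dv_{j+1}\wedge dv_{j+2}\qquad(j\in\Z/3),\\
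g&=cv_1(dv_1^2+dv_2^2+dv_3^2)+(cv_1)^{-1}\theta^2 .
\end{aligned}
\end{equation}
We call this a \emph{model}. Rescaling the triple, or rotating $(\omega_2,\omega_3)$, gives another model, with $\Gamma$ rescaled or rotated. Taking preimages of closed geodesics identifies $\Gamma$ with $H_2(N,\Z)$, and the periods of the triple on $(\gamma_2,\gamma_3)\in\Gamma$ are $(0,\gamma_2,\gamma_3)$.

Fix a metric $g_N$ on $N$. We have $r\sim v_1^{3/2}$, and $g\leq{\rm const}\cdot v_1g_N$ on $\{v_1\}\times N$ for $v_1\geq 1$. Hence for a $2$-form $\eta$,
\begin{equation}\label{eq:slice}
|\eta|_g=o(r^{-2/3})\quad\Longrightarrow\quad \eta|_{\{v_1\}\times N}\to0\ \text{ in }C^0(N,g_N).
\end{equation}
If such a form is closed, then its periods on $N$ vanish.

Suppose that $\Gamma$ has a basis $(0,\epsilon)$, $(2\pi A,-\epsilon b)$ with $\epsilon,A>0$. After translating $v_2$, we can write $\theta=ds+cv_2\,dv_3$ over the cylinder $\R^2/\Z(0,\epsilon)$. Put
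\[
y=\ell+iu=\frac{v_1+iv_2}{A},\qquad t=-\frac{v_3}{\epsilon},\qquad \tau(y)=\frac{iky}{2\pi},\qquad \zeta=ds+\tau\,dt .
\]
Then $s,t\in\R/\Z$, and the remaining deck transformation is
\begin{equation}\label{eq:deck}
(y,s,t)\longmapsto(y+2\pi i,\ s+kt+a,\ t+b)
\end{equation}
for a real constant $a$. Since $\omega_1+i\omega_2=(dv_1+i\,dv_2)\wedge(\theta-icv_1dv_3)$ and $c=k/(2\pi A\epsilon)$, we get
\begin{equation}\label{eq:rot}
\omega_1+i\omega_2=A\,dy\wedge\zeta,\qquad \omega_3=\epsilon\,ds\wedge dt+\frac{A^2}{\epsilon}\Im\tau\;d\ell\wedge du .
\end{equation}
Conversely, \eqref{eq:deck} and \eqref{eq:rot} define a model for all $A,\epsilon>0$ and $a,b\in\R$.

\begin{defn}
A triple is \emph{asymptotic to a model} if, outside a compact set and after a diffeomorphism, it differs from \eqref{eq:GH} by forms which are $O(e^{-\delta v_1})$ together with all their derivatives, for some $\delta>0$.
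\end{defn}

It does not matter whether we measure with $g$ or with $dv_1^2+g_N$, since the change costs only powers of $v_1$. We allow $\delta$ to decrease from line to line.

\begin{thm}[\cite{TY,Hein}; see {\cite[Section 3]{HSVZ1}}]\label{thm:TY}
The Tian--Yau metric $\check\omega$ is an exact Calabi--Yau metric on $(\check X,\check\Omega)$. The triple $(\check\omega,\Re\check\Omega,\Im\check\Omega)$ is asymptotic to a model in which $N$ is the normal circle bundle of $\check D$.
\end{thm}

\subsection{The model fibration and its compactification}

By Kodaira's description \cite[Chapter V]{BHPV}, a punctured neighborhood of $D$ in $Y$ is
\[
X^*=\{(y,x)\in\C^2:\ell>R\}\big/\big(x\sim x+1\sim x+\tau(y),\ y\sim y+2\pi i\big).
\]
It fibers over a punctured disc $\Delta^*$ with coordinate $z=e^{-y}$, and $x=0$ can be taken to be any given section of $Y$. After changing the sign of $x$ if necessary,
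\begin{equation}\label{eq:Omega}
i\Omega=A\kappa(z)\,dy\wedge dx,
\end{equation}
with $A>0$, $\kappa$ holomorphic at $0$ and $\kappa(0)=1$. The bad cycle is $C=\{\ell={\rm const},\ x\in\R\}$, and $\int_C\Omega=2\pi A$.

Conversely, $X^*$ can be completed by an $I_k$ fiber $D=\{z=0\}=D_0+\dots+D_{k-1}$, so that $dy\wedge dx$ has divisor $-D$. The section $x=j\tau/k$ extends and meets $D$ once, in $D_j$.

Since $Y$ is simply connected and the $D_j$ are independent in homology, the sequence of the pair $(Y,X)$ gives $b_1(X)=0$ and
\begin{equation}\label{eq:seq}
0\to\Z C\to H_2(X,\Z)\to D^\perp\to0,
\end{equation}
where $D^\perp\subset H_2(Y,\Z)={\rm Pic}\,Y$ consists of the classes orthogonal to every $D_j$. Thus $b_2(X)=11-k$, and $H_2(N,\Z)$ injects into $H_2(X,\Z)$. Similarly $b_1(\check X)=0$.

\begin{lem}\label{lem:RES}
Let $X$ be a connected complex surface with $b_1(X)=0$ and a holomorphic volume form. Suppose that outside a compact set it is $X^*$, with a form as in \eqref{eq:Omega}. Then $Y=X\cup D$ is a rational elliptic surface, whose fibration extends that of $X^*$.
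\end{lem}

\begin{proof}
We have $b_1(Y)=0$ and $K_Y=-D$. So $H^1(Y,\mathcal O_Y)=0$ and all plurigenera vanish. Hence $Y$ is projective, and rational by Castelnuovo's criterion \cite[Chapters IV, VI]{BHPV}. The function $z$ trivializes $\mathcal O(D)$ near $D$, so there is an exact sequence $0\to\mathcal O_Y\to\mathcal O_Y(D)\to\mathcal O_D\to0$. Lifting the section $1$ of $\mathcal O_D$ gives a holomorphic map $w:Y\to\mathbb P^1$ with polar divisor $D$. It is constant on the compact fibers of $X^*$, so near $D$ it is a function of $z$ with a simple pole. Thus $w$ extends the fibration.

Every $(-1)$-curve meets $D=-K_Y$ once, so it is a section, and the fibration is relatively minimal. Such a curve exists because $K_Y^2=0$.
\end{proof}

\subsection{Semi-flat metrics}

Let $h$ be a holomorphic function on $\{\ell>R\}$, and define real coordinates $s,t$ by $x+h(y)=s+\tau t$. Then $\zeta=d(x+h)-t\,d\tau$ has type $(1,0)$, and $ds\wedge dt=i\zeta\wedge\bar\zeta/(2\Im\tau)$. The deck transformation of $X^*$ has the form \eqref{eq:deck}, with $a$ and $b$ constant, exactly when
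\begin{equation}\label{eq:h}
h(y+2\pi i)-h(y)=a'+b\,\tau(y)\qquad\text{for constants }a',b\in\R .
\end{equation}

\begin{defn}\label{def:sf}
For $h$ as in \eqref{eq:h} and $\epsilon>0$, the associated \emph{semi-flat metric} on $X^*$ is
\[
\omega_{sf}=\epsilon\,ds\wedge dt+\frac{A^2|\kappa|^2}{\epsilon}\Im\tau\;d\ell\wedge du .
\]
It is \emph{standard} if $b\in\Z$, and \emph{quasi-regular} if $b\in\mathbb Q\setminus\Z$.
\end{defn}

The solutions of \eqref{eq:h} are the sums of a holomorphic function on $\Delta^*$ and a real combination of $iy$ and $y^2$. So these are the metrics of \cite{GSVY} together with the non-standard ones of \cite{CJL2}. By \eqref{eq:rot}, the triple $(-\Im\Omega,\Re\Omega,\omega_{sf})$ is asymptotic to a model, and
\begin{equation}\label{eq:periods}
\int_F\omega_{sf}=\epsilon,\qquad\int_C\omega_{sf}=-\epsilon b .
\end{equation}

The next lemma is a version of \cite[Lemma 4.3]{GW2}. We prove it directly.

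\begin{lem}\label{lem:ddbar}
Every K\"ahler form $\omega_0$ on $X^*$ equals $\omega_{sf}+\ddb\rho$ for some semi-flat metric $\omega_{sf}$ and smooth function $\rho$.
\end{lem}

\begin{proof}
Solving the Poisson equation on each fiber, with mean value zero, we may assume that $\omega_0$ is translation invariant on each fiber. In the coordinates with $h=0$,
\[
\omega_0=\epsilon\,ds\wedge dt+p\,dy\wedge\bar\zeta+\bar p\,d\bar y\wedge\zeta+f_0\,d\ell\wedge du .
\]
The $dy\wedge ds\wedge dt$ component of $d\omega_0=0$ says that $p$ is anti-holomorphic on each fiber, hence constant there. Therefore
\[
\omega_0=\epsilon(ds+\beta_1)\wedge(dt+\beta_2)+f\,d\ell\wedge du
\]
with real $1$-forms $\beta_j$ on the half-plane. Now $d\omega_0=0$ shows that $\partial_sf$ and $\partial_tf$ are constant on each fiber. So they vanish, and then $d\beta_j=0$.

Write $\beta_j=dh_j$. The identity $\omega_0\wedge dy\wedge\zeta=0$ reads $(dh_1+\tau\,dh_2)\wedge dy=0$, so $h=h_1+\tau h_2$ is holomorphic. In the coordinates attached to this $h$ we have $\omega_0=\epsilon\,ds\wedge dt+f(y)\,d\ell\wedge du$. The deck transformation is \eqref{eq:deck} with $a,b$ functions of $y$. It preserves $\omega_0$, which has no mixed terms, so $da=db=0$. Thus $h$ and $\epsilon$ define a semi-flat metric. It differs from $\omega_0$ by the pull-back of a $2$-form on $\Delta^*$, and every such form is $\ddb$-exact.
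\end{proof}

\subsection{Existence of Calabi--Yau metrics}

\begin{thm}[{\cite[Theorem 1.1]{TY}, \cite[Proposition 2.9]{Hein}}]\label{thm:TYH}
Let $\omega$ be a K\"ahler form on $X$ which is semi-flat outside a compact set. Let $f\in C_c^\infty(X)$ satisfy $\int_X(e^f-1)\omega^2=0$. Then there is a K\"ahler form $\omega+\ddb\varphi$ whose square is $e^f\omega^2$, with $|\nabla^j\varphi|=O(e^{-\delta r^{2/3}})$ for all $j\geq1$.
\end{thm}

This is a special case of general results on complete K\"ahler manifolds. Their hypotheses involve only the curvature, the volume growth and the annuli of the end. They hold for the metric \eqref{eq:GH} with any $\Gamma$, as in the proof of Theorem~\ref{thm:TY}.

\begin{prop}\label{prop:exist}
For every K\"ahler form $\omega_0$ on $X$ there is a Calabi--Yau metric $\omega\in\omega_0+\ddb\, C^\infty(X)$ which differs from a semi-flat metric by $O(e^{-\delta\ell})$ with all derivatives. In particular $(-\Im\Omega,\Re\Omega,\omega)$ is asymptotic to a model.
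\end{prop}

\begin{proof}
Write $\omega_0=\omega_{sf}+\ddb\rho$ on $X^*$. Let $\chi$ be a cut-off function on the base, supported in $\Delta^*$ and equal to $1$ near infinity. The form $\omega_0-\ddb(\chi\rho)$ is K\"ahler except possibly over a compact annulus in $\Delta^*$. On the fibers over that annulus it is a convex combination of $\omega_0$ and $\omega_{sf}$, hence positive. Adding $\pi^*\beta$, with $\beta\geq0$ compactly supported and large on the annulus, gives a K\"ahler form $\hat\omega$ equal to $\omega_{sf}$ near infinity.

We adjust the total volume as in \cite{CC}. Adding a further compactly supported form $\pi^*\beta'$ changes $\int_X(2\hat\omega^2-\Omega\wedge\overline\Omega)$ by $4\epsilon\int\beta'$. Positivity is kept if $\beta'$ is supported where $\hat\omega=\omega_{sf}$, and is at most half the $d\ell\wedge du$ term of $\omega_{sf}$ in absolute value. That term has infinite integral, so $\int\beta'$ can be any real number. We may therefore arrange that $\int_X(2\hat\omega^2-\Omega\wedge\overline\Omega)=0$. Both $\beta$ and $\beta'$ are $\ddb$-exact on $\C$, and Theorem~\ref{thm:TYH} finishes the proof.
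\end{proof}

\subsection{The K\"ahler cone}

The following lemma is used only to decide where the mirror class is K\"ahler. Convex combinations of classes from different compactifications appear in \cite{CJL2}; compare also \cite{LL}.

\begin{lem}\label{lem:cone}
A class $\xi\in H^2(X,\R)$ is K\"ahler if and only if it is positive on every irreducible component of every fiber. In particular the K\"ahler cone is open.
\end{lem}

\begin{proof}
Necessity is clear. For the converse, suppose first that $\xi(C)=0$. By \eqref{eq:seq}, $\xi$ extends to $Y$. Adding a combination of the $D_j$, we can give the extension degree $\xi(F)/k$ on each $D_j$. It is then relatively ample, and becomes ample on adding a large multiple of $D$. None of this changes its restriction to $X$.

For $n\in\Z$, choose a polynomial $h$ satisfying \eqref{eq:h} with $a'=0$ and $b=n$. Then $x=-h$ is a section of $X^*$. Compactifying with this section as origin gives a rational elliptic surface, by Lemma~\ref{lem:RES}, whose bad cycle is $C+nF$. So the claim holds whenever $\xi(C)\in\xi(F)\Z$. A general $\xi$ is a convex combination of two such classes of the form $\xi+c[\Re\Omega]$, and these have the same degrees as $\xi$ on all curves.

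Openness follows because the components represent only finitely many classes.
\end{proof}

\section{Special Lagrangian fibrations}\label{sec:slag}

One theorem gives the fibrations on both sides.

\begin{thm}\label{thm:fib}
Let $(\omega_1,\omega_2,\omega_3)$ be a hyperK\"ahler triple, asymptotic to a model, on a connected manifold $M$ with $b_1(M)=0$. Let $L\in H_2(N,\Z)$ be primitive, with $\int_L\omega_3=0$ and $\int_L\omega_2>0$. Then $(M,\omega_3+i\omega_1)$ is the complement of an $I_k$ fiber in a rational elliptic surface with fiber class $L$. The form $\omega_3+i\omega_1$ has a simple pole on that fiber and real periods on $N$.
\end{thm}

\begin{proof}
The rotated triple $(\omega_1,-\omega_3,\omega_2)$ is asymptotic to a model in which $L$ is a vector $(0,\epsilon)$. By \eqref{eq:rot},
\[
\Xi:=\frac{\omega_3+i\omega_1}{iA}=dy\wedge(ds+\tau(y)\,dt)+\eta .
\]
Here $\eta$ is closed, and has no periods by \eqref{eq:slice}. For bounded $u$, its coefficients in the coordinates $(y,s,t)$ are $O(e^{-\delta\ell})$ with all derivatives.

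\smallskip
\emph{Step 1: the tori.} Let $T=\R^2/\Z^2$, and let $W^j$ be the space of complex functions on $T$ with mean zero and $j$ derivatives in $L^2$. Take $y_0=\ell_0+iu_0$ with $|u_0|\leq4\pi$ and $\ell_0$ large. For $f\in W^3$, the form $\Xi$ vanishes on the graph $y=y_0+f(s,t)$ if and only if
\begin{equation}\label{eq:torus}
\tau(y_0)f_s-f_t=-\frac{ik}{2\pi}ff_s-G(y_0,f),
\end{equation}
where $G\,ds\wedge dt$ is the restriction of $\eta$ to the graph.

The left side multiplies $e^{2\pi i(ns+n't)}$ by $2\pi i(n\tau(y_0)-n')$. Since $\Im\tau(y_0)\geq1$ and $|\Re\tau(y_0)|\leq2k$, we have
\[
|n|+|n'|\leq(2k+2)\,|n\tau(y_0)-n'| .
\]
So the left side is an isomorphism $W^3\to W^2$, with inverse bounded independently of $y_0$.

The right side has mean zero, because $ff_s$ is a derivative and $\int_L\eta=0$. The function $G$ is a polynomial in the first derivatives of $f$ and $\bar f$, whose coefficients are those of $\eta$ along the graph. The Sobolev space $H^2(T)$ is an algebra, stable under composition with smooth functions. Hence, on the unit ball of $W^3$, $G$ is a smooth map into $W^2$ which is $O(e^{-\delta\ell_0})$ together with its first derivatives in $y_0$ and $f$. Likewise $f\mapsto ff_s$ is a bounded quadratic map $W^3\to W^2$.

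By the contraction mapping principle, for large $\ell_0$ equation \eqref{eq:torus} has a unique solution $f_{y_0}$ in a ball of fixed small radius, and it depends smoothly on $y_0$. The equation and its derivative in $y_0$ give
\begin{equation}\label{eq:small}
\|f_{y_0}\|_{W^3}+\|\nabla_{y_0}f_{y_0}\|_{W^3}=O(e^{-\delta\ell_0}).
\end{equation}
As $W^3\subset C^1$, the graphs are complex curves, and by elliptic regularity $f$ is smooth in all variables.

The deck transformation \eqref{eq:deck} is affine on $T$, so it carries $f_{y_0}$ to a small solution of mean zero at $y_0+2\pi i$. By uniqueness the family is equivariant, and extends to a half-plane $\{\ell_0>R\}$. For fixed $(s,t)$, the map $y_0\mapsto y_0+f_{y_0}(s,t)$ is uniformly $C^1$-close to the identity there. It is therefore an embedding whose image contains a smaller half-plane. So the tori fiber a neighborhood of infinity in $M$ over $B=\{\ell_0>R\}/2\pi i\Z$.

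\smallskip
\emph{Step 2: the end is $X^*$.} Contract $\Xi$ with a lift of a tangent vector of $B$, and restrict to the fiber. The resulting $1$-form has type $(1,0)$. It is closed, because $\Xi$ is closed and vanishes on all fibers. This identifies each tangent plane of $B$ with the line of holomorphic $1$-forms on the fiber. So $B$ has a complex structure for which the projection is holomorphic.

Integrating $\Xi$ over the $s$- and $t$-circles gives closed $(1,0)$-forms $\sigma_s,\sigma_t$ on the half-plane. By \eqref{eq:small}, for bounded $u_0$,
\[
\sigma_s=dy_0+O(e^{-\delta\ell_0}),\qquad\sigma_t=\tau(y_0)\,dy_0+O(e^{-\delta\ell_0}).
\]
The deck transformation fixes $\sigma_s$ and takes $\sigma_t$ to $\sigma_t-k\sigma_s$. Define a holomorphic function $y'$ by $\tau(y')=\sigma_t/\sigma_s$. Then $y'-y_0$ is periodic and tends to zero. By the argument principle, $z=e^{-y'}$ identifies a neighborhood of infinity in $B$ with a punctured disc $\Delta^*$.

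The form $\sigma_s-dy_0$ is closed and exponentially small, so it has a bounded primitive on $B$. Hence so does the holomorphic form $\sigma_s-dy'$. That primitive extends across $z=0$, and therefore $\sigma_s=\kappa(z)\,dy'$ with $\kappa$ holomorphic at $0$ and $\kappa(0)=1$.

The fibers have period lattice $\Lambda=\Z+\tau(y')\Z$. The obstruction to a holomorphic section lies in $H^1(\Delta^*,\mathcal O/\Lambda)$, which vanishes since $H^1(\Delta^*,\mathcal O)=H^2(\Delta^*,\Lambda)=0$. Choosing a section identifies the end of $M$ with $X^*$, and $\Xi$ with $\kappa(z)\,dy'\wedge dx$. Lemma~\ref{lem:RES} completes the proof.
\end{proof}

The form $\omega_2$ is K\"ahler on $(M,\omega_3+i\omega_1)$. So the fibers have volume $\int_L\omega_2$, and $\omega_1$ and $\omega_3$ vanish on them. Applying this to the triples of Theorem~\ref{thm:TY} and Proposition~\ref{prop:exist} gives the following.

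\begin{cor}\label{cor:fib}
\leavevmode
\begin{itemize}
\item[$(a)$] If $\int_{\tilde\alpha}\check\Omega>0$, then $\check X'=(\check X,\Im\check\Omega+i\check\omega)$ is the complement of an $I_k$ fiber in a rational elliptic surface. Its fibers are special Lagrangian for $(\check\omega,\check\Omega)$, with class $\tilde\alpha$ and volume $\int_{\tilde\alpha}\check\Omega$.
\item[$(b)$] Let $\omega$ be as in Proposition~\ref{prop:exist}, and let $L\in H_2(N,\Z)$ be primitive with $\int_L\omega=0$. Then $L\neq\pm F$, so we may orient $L$ to have $\int_L\Omega>0$. The surface $X'=(X,\omega-i\Im\Omega)$ is the complement of an $I_k$ fiber in a rational elliptic surface, and $\Re\Omega$ is a K\"ahler form on it. Its fibers are special Lagrangian for $(\omega,\Omega)$, with class $L$ and volume $\int_L\Omega$.
\end{itemize}
\end{cor}

\section{Moduli of Ricci-flat metrics}\label{sec:moduli}

\begin{prop}\label{prop:unique}
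Let $\omega,\omega'$ be de Rham cohomologous, asymptotically semi-flat Calabi--Yau metrics on $(X,\Omega)$. Then $\Phi^*\omega'=\omega$ for a fiber preserving automorphism $\Phi$ of $(X,\Omega)$ isotopic to the identity. If they are asymptotic to the same semi-flat metric, then $\omega'=\omega$.
\end{prop}

\begin{proof}
Suppose first that the semi-flat metrics agree, and write $\eta=\omega'-\omega=d\beta$. Since $\eta\wedge(\omega+\omega')=0$, the $(1,1)$-form $\eta$ is anti-self-dual for the K\"ahler metric $\omega+\omega'$. Let $X_R$ be the compact region bounded by $N_R=\{\ell=R\}$. Using the norm and volume form of $\omega+\omega'$,
\[
\int_{X_R}|\eta|^2=-\int_{X_R}\eta\wedge\eta=-\int_{N_R}\beta\wedge\eta .
\]
As $\eta$ is exact, the last integral is unchanged if $\beta|_{N_R}$ is replaced by any other primitive of $\eta|_{N_R}$. Hodge theory on the fixed manifold $(N,g_N)$ provides a primitive whose $L^2$ norm is at most a constant times that of $\eta|_{N_R}$. So the integral is $O\big(\|\eta|_{N_R}\|^2_{L^2(g_N)}\big)$, which tends to zero by \eqref{eq:slice}. Hence $\eta=0$.

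In general, let the semi-flat metrics have data $(h,\epsilon)$ and $(h',\epsilon')$. By \eqref{eq:slice} they have the same periods, so $\epsilon=\epsilon'$ and $b=b'$ by \eqref{eq:periods}. Adding a real multiple of $\tau$ to $h'$ does not change the metric. We may thus assume that $f=h'-h$ is single valued on $\Delta^*$. The two semi-flat metrics then differ by the translation $x\mapsto x+f$.

As in \cite{CJL2}, we remove the singular part of $f$ by a global translation. Let $w$ be the coordinate on the base $\C$, and let $H(w)$ be entire. The Hamiltonian vector field of $H$ with respect to $\Omega$ is holomorphic and tangent to the compact fibers, so it is complete. By \eqref{eq:Omega}, on $X^*$ it equals $pH'(w)\,\partial_x$, where $p=(iA\kappa)^{-1}dw/dy$ has a simple pole at $w=\infty$. Take for $H'$ the part of the Laurent series of $f/p$ with non-negative powers of $w$. Then $f-pH'$ is bounded. Pulling $\omega'$ back by the time $-1$ flow, we may assume that $f$ is holomorphic at $z=0$.

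Translation by $f$ now fixes $dy$ and changes $\zeta$ by
\[
df-\frac{\Im f}{\Im\tau}\,d\tau=O(\ell^{-1})\,dy .
\]
Up to bounded factors, $\ell^{1/2}dy$ and $\ell^{-1/2}\zeta$ form a unitary coframe. So the semi-flat metrics differ by $O(\ell^{-2})=O(r^{-4/3})$, and the first case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CY}]
Part $(i)$ is Propositions~\ref{prop:exist} and \ref{prop:unique}. In part $(ii)$ the two hypotheses are equivalent by \eqref{eq:periods}. By uniqueness we may take $\omega$ to be the metric of Proposition~\ref{prop:exist}, and Corollary~\ref{cor:fib}$(b)$ applies.
\end{proof}

\section{Mirror symmetry}\label{sec:MS}

\subsection{Periods}\label{sec:torelli}

Orienting $C$ is equivalent to orienting the cycle $D$. By \eqref{eq:seq}, the formula $\gamma\mapsto\exp\big(2\pi i\int_\gamma\Omega/\int_C\Omega\big)$ defines a character of $D^\perp$. This is the \emph{period point} of $(Y,D)$ \cite[Proposition 3.12]{Fr}.

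\begin{thm}\label{thm:GHK}
Consider pairs $(Y,D)$ of a rational elliptic surface and an oriented $I_k$ fiber.
\begin{itemize}
\item[$(a)$] {\rm\cite[Theorem 1.8]{GHK}} Suppose that an isometry of the Picard lattices of two pairs matches the classes $D_j$ in cyclic order, the positive cones, the effective classes $E$ with $E^2=K\cdot E=-1$, and the period points. Then the oriented pairs are isomorphic.
\item[$(b)$] {\rm\cite{GHK}, \cite[Theorem 3.17 and Section 9]{Fr}} There is one deformation type for each $k\leq9$ other than $8$. There are two for $k=8$, with $H_1(X,\Z)=0$ and $\Z/2$. Each type contains exactly one pair with trivial period point.
\end{itemize}
\end{thm}

We let $(Y_e,D_e)$ be the pair with trivial period point. For $k=8$ we choose the type with $H_1(X_e,\Z)\cong H_1(M,\Z)$. The sign of $\Omega_e$ is immaterial, since fiberwise inversion reverses it.

We need a form of $(a)$ for the open surfaces. A similar step is carried out in \cite{CJL3} by deforming a diffeomorphism near infinity. Here we use only homology.

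\begin{lem}\label{lem:torelli}
Let $(X_1,\Omega_1)$ and $(X_2,\Omega_2)$ be complements of $I_k$ fibers in rational elliptic surfaces, with volume forms as in \eqref{eq:Omega}. Let $\psi:X_1\to X_2$ be an orientation preserving diffeomorphism with $\psi_*F_1=F_2$ and $\psi^*[\Omega_2]=[\Omega_1]$. Then there is a biholomorphism $\Phi:X_1\to X_2$ with $\Phi^*\Omega_2=\Omega_1$.
\end{lem}

\begin{proof}
We first recover the lattice $F^\perp/\Z F$ of $Y$ from $X$. Let $x=0$ be a global section $S$. Mayer--Vietoris, with integer coefficients, gives
\[
H^1(N)\to H^2(Y)\to H^2(X)\oplus H^2(D)\to H^2(N).
\]
Under Poincar\'e duality the first map is $H_2(N)\to H_2(Y)$, with image $\Z F$. The basis of $H^2(D)=\Z^k$ dual to the $D_j$ restricts to the loops $\gamma_j\in H_1(N)=H^2(N)$ cut out by the sections $x=j\tau/k$. These sections are $e^{2\pi ix}=z^j$, so $\gamma_j=\gamma_0+j\nu$, where $\nu$ is the class of the $s$-circle. Up to a universal sign, $\nu$ is the intersection product $F\cdot C$ in $N$. Therefore $E\mapsto(E|_X,(E\cdot D_j)_j)$ gives
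\begin{equation}\label{eq:lattice}
F^\perp/\Z F\cong\Big\{(\xi,d)\in H^2(X)\oplus\Z^k:\ \sum_jd_j=0,\ \ \xi|_N=\Big(\sum_j jd_j\Big)\nu\Big\}.
\end{equation}

The map $\psi$ identifies the homology of the two ends, with their intersection products. So $\psi_*C_1=\pm C_2+nF_2$ for some $n$. Comparing periods shows that the sign is $+$ and that $\int_{C_1}\Omega_1=\int_{C_2}\Omega_2$. Since $F\cdot F=0$ in $H_1(N)$, we get $\psi_*\nu_1=\nu_2$.

By \eqref{eq:lattice}, $\psi$ induces an isomorphism $F_1^\perp/\Z F_1\to F_2^\perp/\Z F_2$. It matches the classes $D_j$, and agrees with $\psi_*$ on classes coming from $H_2(X_1)$. These two kinds of classes span over $\mathbb Q$, so it is an isometry. Now ${\rm Pic}\,Y$ is the orthogonal sum of $\langle S,F\rangle$ and $\langle S,F\rangle^\perp\cong F^\perp/\Z F$. We extend the isometry to $\mu:{\rm Pic}\,Y_1\to{\rm Pic}\,Y_2$ by $S_1\mapsto S_2$ and $F_1\mapsto F_2$.

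The map $\mu$ matches $D_1,\dots,D_{k-1}$, which lie in $\langle S,F\rangle^\perp$, and hence also $D_0$. On $D^\perp$ it agrees with $\psi_*$ modulo $F$, so it preserves period points. It preserves the nef class $F=-K$, and hence the positive cones. Finally, every class with $E^2=K\cdot E=-1$ is effective by Riemann--Roch, since $(K-E)\cdot F<0$.

Theorem~\ref{thm:GHK}$(a)$ now gives an isomorphism of oriented pairs. It pulls $\Omega_2$ back to a multiple of $\Omega_1$, and the periods over $C$ show that the multiple is $1$.
\end{proof}

\subsection{SYZ mirror symmetry between del Pezzo surfaces and rational elliptic surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:SYZ}]
$(i)$ Contraction with $\check\Omega$ identifies $T_{\check Y}(-\log\check D)$ with $\Omega^1_{\check Y}(\log\check D)$. By logarithmic Hodge theory, $H^2$ of this sheaf vanishes, as $H^3(\check X,\C)=0$. Its $H^1$ is $H^2(\check X,\C)/\C[\check\Omega]$, as $H^2(\mathcal O_{\check Y})=0$. So $\Mc$ is smooth. By Griffiths' formula, this identification of its tangent space is the differential of the period map. Thus $P$ is a local biholomorphism to the affine hyperplane $\{P(\tilde\alpha)=1\}$, which is the classical local Torelli theorem. The map $q_\psi$ differs from $P$ by an affine isomorphism, and $U_\psi$ is open by Lemma~\ref{lem:cone}.

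\smallskip
$(ii)$ Since $[\Omega_e]$ is real, $\Im\Omega$ is exact and $[\omega]=\psi^*[\Im\check\Omega]$. In particular $\int_L\omega=0$, while $\int_L\Omega=1/\lambda$. Corollary~\ref{cor:fib} gives the two fibrations and their fiber volumes.

The fibrations are the elliptic fibrations of $X_e'$ and $\check X'$. The map $\psi:X_e'\to\check X'$ preserves orientations and fiber classes. Because $\check\omega$ is exact, it also matches the classes of the holomorphic volume forms. Lemma~\ref{lem:torelli} gives a biholomorphism $\Phi:X_e'\to\check X'$ with
\[
\Phi^*\Im\check\Omega=\omega,\qquad\Phi^*\check\omega=-\Im\Omega .
\]
Connected compact curves lie in fibers, so $\Phi$ maps fibers to fibers and induces a diffeomorphism of the bases. Integrating the two identities over the $1$-cycles of the fibers shows that it exchanges the complex and symplectic affine structures.

\smallskip
$(iii)$ Fix a point of $\Mc$, normalized by $\int_{\tilde\alpha}\check\Omega=1$. Consider the elliptic surface $\check X'$, with fiber class $\tilde\alpha$ and bad cycle $C'$. By \eqref{eq:seq} there is an integral class $\xi$ with $\xi(C')=1$. Add to it a large multiple of an ample class of the compactification. This does not change $\xi(C')$, and makes $\xi$ K\"ahler by Lemma~\ref{lem:cone}. Put $m=\xi(\tilde\alpha)>0$, and let $\omega'\in\xi$ be the metric on $\check X'$ given by Proposition~\ref{prop:exist}.

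The class $\xi$ vanishes on the primitive class $\tilde\alpha-mC'$, so Corollary~\ref{cor:fib}$(b)$ applies to $(\check X',\omega')$. It shows that $(M,\omega'-i\check\omega)$ is the complement of an $I_k$ fiber in a rational elliptic surface, and that $\Im\check\Omega$ is a K\"ahler form on it. The volume form of this surface has class $\xi$, which is integral and maps $H_2(N,\Z)$ onto $\Z$. So its period on the bad cycle is $1$, and the period point is trivial. By Theorem~\ref{thm:GHK}$(b)$ there is an isomorphism
\[
\psi:(X_e,\Omega_e)\longrightarrow(M,\omega'-i\check\omega).
\]
It is admissible since $\xi(\tilde\alpha)>0$, and $\Im q_\psi=\psi^*[\Im\check\Omega]$ is K\"ahler. So our point lies in $U_\psi$.

Now fix any $\psi$ with $U_\psi\neq\emptyset$. The period $P$ embeds $H_2(N,\Z)$ as a lattice in $\C$, and $F$ is not proportional to $L$. So $\Im q_\psi(F)$ never vanishes, and by connectedness it is positive on all of $\Mc$.

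The components of each reducible fiber of $X_e$ are $(-2)$-curves forming an affine Dynkin diagram. The reflections in these curves generate a product of affine Weyl groups acting on the half-space $\{\xi(F)>0\}$. Its walls are locally finite, and it permutes the chambers transitively. By Lemma~\ref{lem:cone}, one chamber is the K\"ahler cone. No wall equals $V_L$, since $L^2=0$, so the walls pull back to real hypersurfaces in $\Mc$. Each generating reflection is induced by a Dehn twist, which fixes $L$ and $[\Omega_e]$. Thus the composition of $q_\psi$ with a product of reflections is $q_{\psi'}$ for an admissible $\psi'$, and $(ii)$ applies to it.
\end{proof}

\begin{rk}\label{rk:walls}
The walls do occur. For $\check Y=\mathbb P^1\times\mathbb P^1$, the surface $Y_e$ has an $I_2$ fiber; let $Z$ be one of its components. For any $\psi$, the class $\psi_*Z$ has square $-2$, so up to sign it lifts the difference of the two rulings. Modulo the period lattice of $\check D$, its period is then, up to sign, the point $\mathcal O(1,-1)|_{\check D}$ of ${\rm Pic}^0\check D$. This point can be moved freely in ${\rm Pic}^0\check D\setminus\{0\}$ by varying the embedding of $\check D$. Hence $\Im q_\psi(Z)=0$ somewhere on $\Mc$, and there no multiple of $\psi^*[\Im\check\Omega]$ contains a K\"ahler form on $X_e$.
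\end{rk}

\begin{thebibliography}{99}

\bibitem{AKO} D. Auroux, L. Katzarkov and D. Orlov, \emph{Mirror symmetry for del Pezzo surfaces: vanishing cycles and coherent sheaves}, Invent. Math. 166 (2006).

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{CC} G. Chen and X. Chen, \emph{Gravitational instantons with faster than quadratic curvature decay (III)}, arXiv:1603.08465.

\bibitem{CJL1} T. C. Collins, A. Jacob and Y.-S. Lin, \emph{Special Lagrangian submanifolds of log Calabi--Yau manifolds}, Duke Math. J. 170 (2021).

\bibitem{CJL2} T. C. Collins, A. Jacob and Y.-S. Lin, \emph{The SYZ mirror symmetry conjecture for del Pezzo surfaces and rational elliptic surfaces}, arXiv:2012.05416.

\bibitem{CJL3} T. C. Collins, A. Jacob and Y.-S. Lin, \emph{The Torelli theorem for $ALH^*$ gravitational instantons}, arXiv:2111.09260.

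\bibitem{Fr} R. Friedman, \emph{On the geometry of anticanonical pairs}, arXiv:1502.02560.

\bibitem{GSVY} B. Greene, A. Shapere, C. Vafa and S.-T. Yau, \emph{Stringy cosmic strings and noncompact Calabi--Yau manifolds}, Nuclear Phys. B 337 (1990).

\bibitem{G} M. Gross, \emph{Special Lagrangian fibrations II: geometry}, Surv. Differ. Geom. 5 (1999).

\bibitem{GHK} M. Gross, P. Hacking and S. Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. 151 (2015).

\bibitem{GW1} M. Gross and P. M. H. Wilson, \emph{Mirror symmetry via $3$-tori for a class of Calabi--Yau threefolds}, Math. Ann. 309 (1997).

\bibitem{GW2} M. Gross and P. M. H. Wilson, \emph{Large complex structure limits of K3 surfaces}, J. Differential Geom. 55 (2000).

\bibitem{Hein} H.-J. Hein, \emph{Gravitational instantons from rational elliptic surfaces}, J. Amer. Math. Soc. 25 (2012).

\bibitem{HSVZ1} H.-J. Hein, S. Sun, J. Viaclovsky and R. Zhang, \emph{Nilpotent structures and collapsing Ricci-flat metrics on the K3 surface}, J. Amer. Math. Soc. 35 (2022).

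\bibitem{HSVZ2} H.-J. Hein, S. Sun, J. Viaclovsky and R. Zhang, \emph{Asymptotically Calabi metrics and weak Fano manifolds}, arXiv:2111.09287.

\bibitem{Hit1} N. Hitchin, \emph{The moduli space of special Lagrangian submanifolds}, Ann. Scuola Norm. Sup. Pisa 25 (1997).

\bibitem{Hit2} N. Hitchin, \emph{$L^2$-cohomology of hyperk\"ahler quotients}, Comm. Math. Phys. 211 (2000).

\bibitem{LL} T.-J. Lee and Y.-S. Lin, \emph{Period domains for gravitational instantons}, arXiv:2208.13083.

\bibitem{McL} R. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. 6 (1998).

\bibitem{SYZ} A. Strominger, S.-T. Yau and E. Zaslow, \emph{Mirror symmetry is $T$-duality}, Nuclear Phys. B 479 (1996).

\bibitem{TY} G. Tian and S.-T. Yau, \emph{Complete K\"ahler manifolds with zero Ricci curvature I}, J. Amer. Math. Soc. 3 (1990).

\bibitem{Zh} Y. Zhang, \emph{Collapsing of Calabi--Yau manifolds and special Lagrangian submanifolds}, Univ. Iagel. Acta Math. 54 (2017).

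\end{thebibliography}

\end{document}
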